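\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\Ent}{\operatorname{Ent}}

\title{Optimal Confidence Sequences for Convex Functionals\\
via a Maximal Finner Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manole and Ramdas used reverse submartingales to turn fixed-time exponential bounds for convex functionals of empirical measures into confidence sequences. We show that the same bounds yield exponential processes which can be stopped in forward time, as for sums of independent variables. The key is a version of Finner's inequality which holds at stopping times, with the optimal constant $e$. It gives mixture and line-crossing confidence sequences under their moment assumption alone. For sub-Gaussian functionals, under a decay condition on the bias bound, we determine the worst-case crossing probability of every monotone standardized boundary up to a universal factor. When the bias has parametric order, every such functional obeys Kolmogorov's upper-class test. We also find the exact two-sample test, which depends only on the smaller sample size.
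\end{abstract}

\section{Introduction}

Many distances between distributions, such as the Kolmogorov--Smirnov distance, the maximum mean discrepancy and optimal transport costs, are convex in their arguments. Their plug-in estimators satisfy good concentration inequalities at each fixed sample size. This paper asks how much those inequalities must be weakened in order to hold at all sample sizes at once.

Let $(X_t)$ and $(Y_s)$ be independent i.i.d.\ sequences with laws $P,Q$ and empirical measures $P_t,Q_s$. Let $\Phi,\Psi$ be convex functionals of one and two probability measures, with values in $\bbR\cup\{\infty\}$ and finite at $P$ and $(P,Q)$. Set
\[
N_t=\Phi(P_t)-\Phi(P),\qquad M_{ts}=\Psi(P_t,Q_s)-\Psi(P,Q).
\]
Following \citet{MR}, we assume fixed-time bounds
\begin{equation}\label{eq:cgf}
\log\bbE e^{\lambda N_t}\le\psi_t(\lambda),\qquad
\log\bbE e^{\lambda M_{ts}}\le\psi_{ts}(\lambda),\qquad t,s\ge1,\quad 0<\lambda<\lambda_{\max}.
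\end{equation}
We seek small numbers $\gamma_t$ with $\bbP(\exists t:N_t>\gamma_t)\le\delta$, so that $\Phi(P_t)-\gamma_t$ is a lower confidence sequence for $\Phi(P)$, and likewise for $\Psi$. Most applications fall under the sub-Gaussian case
\begin{equation}\label{eq:sg}
\log\bbE e^{\lambda N_t}\le\lambda\mu_t+\frac{\lambda^2\sigma^2}{2t},\qquad t\ge1,\quad\lambda\ge0,
\end{equation}
where $\mu_t\ge0$ is a nonincreasing bound on the bias.

\textbf{Our Contributions.} We strengthen the main theorem of \citet{MR}, recalled in Section~\ref{sec:MR}, in three ways.

First, under \eqref{eq:cgf} alone, we prove that for every $m,\lambda$ and every stopping time $T$ of the data,
\begin{equation}\label{eq:eproc}
\bbE\Big[\exp\Big\{\frac Tm\big(\lambda N_T-\psi_m(\lambda)\big)\Big\};\ m\le T<\infty\Big]\le e .
\end{equation}
The case $m=1$, with constant 1, appears in the last appendix of \citet{MR}. They explain there that it gives intervals of nonvanishing length, because it charges the bias of a single observation at every time. Allowing any $m$ removes this obstacle.

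Second, we identify the best boundaries which \eqref{eq:sg} permits. Theorem~\ref{thm:sg} gives upper and lower bounds on the crossing probability which match up to a universal factor. For $\mu_t=b\sigma/\sqrt t$, we deduce that the boundary
\begin{equation}\label{eq:lll}
\mu_t+\sigma\sqrt{\frac{2\log\log t+\kappa\log\log\log t}{t}}
\end{equation}
is almost surely crossed finitely often, for every such functional, if and only if $\kappa>3$. This is also the threshold for the mean of a Gaussian sample.

Third, we prove a two-sample line-crossing inequality. It leads to the exact analogue of \eqref{eq:lll}, in which the logarithms are evaluated at $t\wedge s$ and the threshold is $\kappa>5$.

\textbf{Outline.} Section~\ref{sec:background} reviews earlier work and the entropy inequalities we need. Section~\ref{sec:main} contains the main results, and Section~\ref{sec:cor} their consequences. Section~\ref{sec:summary} lists what remains open. Longer proofs are in the appendices.

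\textbf{Notation.} We write $\calD_t=\sigma(X_1,\dots,X_t)$, $[t]=\{1,\dots,t\}$, $x_+=x\vee0$ and $0\log0=0$. The effective size of two samples is $n_{ts}=(1/t+1/s)^{-1}$. The letters $c,C$ denote positive universal constants. All statistics are assumed measurable.

\section{Background}\label{sec:background}

\subsection{Reverse submartingales and stitching}\label{sec:MR}

\citet{MR} show that $(N_t)$ and $(M_{ts})$ are reverse submartingales. This bounds the chance of crossing a \emph{constant} threshold after a given time, and they combine such bounds over dyadic epochs. Let $\bar t=\lceil t/2\rceil$, and let $\ell,g$ satisfy $\sum_k1/\ell(k)\le1$ and $\sum_{j,k}e/g(j+k)\le1$. Their main theorem gives the level-$\delta$ boundaries
\begin{equation}\label{eq:MR}
\gamma_t=(\psi_{\bar t}^*)^{-1}\Big(\log\frac{\ell(\log_2t)}{\delta}\Big),\qquad
\gamma_{ts}=(\psi_{\bar t\bar s}^*)^{-1}\Big(\log\frac{g(\log_2t+\log_2s)}{\delta}\Big),
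\end{equation}
provided the Legendre transforms are invertible and the boundaries are nonincreasing.

These boundaries use only half the sample size. Shorter epochs repair the leading constant, but constant thresholds still cause a loss, as we explain after Theorem~\ref{thm:sg}. Moreover, with variance proxy of order $1/n_{ts}$, the boundary $\gamma_{ts}$ is unbounded as $s\to\infty$ with $t$ fixed. They offer an alternative free of this defect when the divergence obeys the triangle inequality.

\citet{CWR} extend the same epoch construction to PAC-Bayes bounds. For martingales, lines and mixtures give finer results \citep{RS,Bal,H20,H21}, and our boundaries are modelled on these. \citet{HR} treat the empirical distribution function, and \citet{CHL} give asymptotic confidence sequences for U-statistics. We know of no earlier version of \eqref{eq:eproc} for $m>1$, nor of matching bounds under \eqref{eq:sg}.

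\subsection{Finner's inequality and entropy}

Let $h$ be a symmetric function of $m$ variables with $\bbE e^{h(X_1,\dots,X_m)}\le1$. For $t\ge m$, let $U_t$ be the average of $h$ over all $m$-element subsamples of $X_1,\dots,X_t$. The generalized H\"older inequality of \citet{Finner} gives
\begin{equation}\label{eq:finner}
\bbE\exp\{(t/m)U_t\}\le1\qquad\text{for each fixed }t\ge m.
\end{equation}
See \citet{WGR} and \citet{Ai} for bounds of this type on U-statistics. Such inequalities are dual to the subadditivity of entropy \citep{CCE}, and we work on the entropy side.

Let $W\ge0$ be a bounded function of finitely many independent variables. For a group $Z$ of these variables, let $\bbE_Z$ denote integration over $Z$ only, and define the number
\[
\Ent_Z(W)=\bbE[W\log W]-\bbE\big[(\bbE_ZW)\log\bbE_ZW\big].
\]
We drop the subscript when $Z$ contains all variables. The following facts are standard \citep[Chapter 4]{BLM}.
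\begin{itemize}
\item[(E1)] (Duality) $\bbE[Wf]\le\Ent_Z(W)$ for bounded $f=f(Z)$ with $\bbE e^f\le1$.
\item[(E2)] (Subadditivity) $\Ent_{(Z_1,\dots,Z_k)}(W)\le\sum_i\Ent_{Z_i}(W)$.
\item[(E3)] (Convexity) $\Ent_Z(\bbE_{Z'}W)\le\Ent_Z(W)$ for a group $Z'$ disjoint from $Z$.
\end{itemize}

\section{Forward-time bounds for convex functionals}\label{sec:main}

\subsection{A maximal Finner inequality}

For two samples, let $h$ be a function of $(X_1,\dots,X_m;Y_1,\dots,Y_{m'})$ which is symmetric within each group. Let $U_{ts}$ be its average over all subsamples of sizes $m,m'$ drawn from $X_1,\dots,X_t$ and $Y_1,\dots,Y_s$, and put $R_{ts}=\min\{t/m,s/m'\}$.

\begin{theorem}\label{thm:finner}
Suppose that $\bbE e^h\le1$.
\begin{enumerate}
\item[(i)] (One-Sample) For every stopping time $T$ of $(\calD_t)$,
\[\bbE\big[\exp\{(T/m)U_T\};\ m\le T<\infty\big]\le e.\]
\item[(ii)] (Two-Sample) For every $x\in\bbR$,
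\[\bbP(\exists t\ge m,\ s\ge m':R_{ts}U_{ts}\ge x)\le4e\cdot e^{-x}.\]
\end{enumerate}
\end{theorem}

Both parts use a chain rule for supermartingales.

\begin{lemma}\label{lem:chain}
Let $Z_0,\dots,Z_J$ be independent and $\calH_j=\sigma(Z_0,\dots,Z_j)$. Let $(L_j)_{j=0}^J$ be a bounded nonnegative supermartingale with $\bbE L_0=1$. Put $w_j=L_j-\bbE[L_{j+1}|\calH_j]$, where $L_{J+1}=0$. Then $\sum_j\bbE w_j=1$, and
\[
\Ent(L_0)+\sum_{j=1}^J\Ent_{Z_j}(L_j)\le1+\sum_{j=0}^J\bbE[w_j\log L_j].
\]
\end{lemma}

\begin{proof}
The first claim telescopes. With $\bar L_j=L_j-w_j$, the left side of the second equals $\sum_{j=0}^J\bbE[L_j\log L_j-\bar L_j\log\bar L_j]$. By convexity of $x\log x$, the $j$th term is at most $\bbE[w_j(1+\log L_j)]$.
\end{proof}

In proving Theorem~\ref{thm:finner} we may assume that $h$ is bounded. Indeed, the kernel $((h\wedge K)\vee(-K))-\log(1+e^{-K})$ satisfies the hypothesis, and its U-statistics converge to those of $h$ as $K\to\infty$. Fatou's lemma then applies; in (ii) we use it at levels $x'<x$ and let $x'\uparrow x$.

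\begin{proof}[Proof of Theorem~\ref{thm:finner}(i)]
Write $G_t=(t/m)U_t$ and $h=h(X_1,\dots,X_m)$. Fix $n\ge m$ and form the Snell envelope
\[
V_n=e^{G_n},\qquad V_t=\max\big\{e^{G_t},\ \bbE[V_{t+1}|\calD_t]\big\},\quad m\le t<n.
\]
Optional stopping gives $\bbE[e^{G_T};m\le T\le n]\le v:=\bbE V_m$. It suffices to prove $v\le e$.

Let $L_t=V_t/v$ and $w_t=L_t-\bbE[L_{t+1}|\calD_t]$, with $L_{n+1}=0$. By backward induction, $L_t$ and $w_t$ are symmetric functions of $X_1,\dots,X_t$. Hence $\bbE[w_tU_t]=\bbE[w_th]$. Where $w_t>0$ we have $V_t=e^{G_t}$. Also, $\sum_{t\ge s}\bbE[w_t|\calD_s]=L_s$. These three facts give
\begin{equation}\label{eq:snell}
\log v+\sum_{t=m}^n\bbE[w_t\log L_t]=\sum_{t=m}^n\frac tm\bbE[w_th]
=\bbE[L_mh]+\frac1m\sum_{s=m+1}^n\bbE[L_sh].
\end{equation}
By (E1), $\bbE[L_mh]\le\Ent(L_m)$. For $s>m$, (E1), (E2) and the symmetry of $L_s$ yield
\[
\bbE[L_sh]\le\Ent_{(X_1,\dots,X_m)}(L_s)\le\sum_{i=1}^m\Ent_{X_i}(L_s)=m\Ent_{X_s}(L_s).
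\]
Apply Lemma~\ref{lem:chain} with $Z_0=(X_1,\dots,X_m)$ and $Z_j=X_{m+j}$. The right side of \eqref{eq:snell} is at most $1+\sum_t\bbE[w_t\log L_t]$, so $\log v\le1$.
\end{proof}

The measure $P_t$ is the average of the empirical measures of its $m$-element subsamples. By Jensen's inequality, $\lambda N_t-\psi_m(\lambda)\le U_t$ for the kernel $h=\lambda N_m-\psi_m(\lambda)$, and similarly for two samples. This proves \eqref{eq:eproc}. Stopping at the first crossing, and using part (ii), we obtain
\begin{align}
\bbP\Big(\exists t\ge m:\frac tm\big(\lambda N_t-\psi_m(\lambda)\big)\ge x\Big)&\le e\cdot e^{-x},\label{eq:line1}\\
\bbP\Big(\exists t\ge m,\ s\ge m':R_{ts}\big(\lambda M_{ts}-\psi_{mm'}(\lambda)\big)\ge x\Big)&\le4e\cdot e^{-x}.\label{eq:line2}
\end{align}
Only domination by subsample averages was used. Thus \eqref{eq:eproc} also holds for processes with the leave-one-out property of \citet{MR}, such as empirical Rademacher complexities.

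Given \eqref{eq:finner}, one might hope that the factor $e$ can be dropped. It cannot.

\begin{proposition}\label{prop:sharp}
(i) The constant $e$ in Theorem~\ref{thm:finner}(i) is the smallest possible. (ii) Inequality \eqref{eq:line1} with right side $e^{-x}$ fails for some bounded convex functional, already for $m=2$.
\end{proposition}

\subsection{Lower confidence sequences via mixtures and lines}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:cgf}, and let $\delta\in(0,1)$. An empty infimum is $\infty$.
\begin{enumerate}
\item[(i)] (One-Sample) For any probability measure $\pi$ on pairs $(m,\lambda)$, define
\[
\gamma_t=\inf\Big\{u:\int_{m\le t}\exp\Big\{\frac tm\big(\lambda u-\psi_m(\lambda)\big)\Big\}\,d\pi(m,\lambda)\ge\frac e\delta\Big\}.
\]
Then $\bbP(\exists t\ge1:N_t>\gamma_t)\le\delta$.
\item[(ii)] (Two-Sample) For any triples $(m_j,m_j',\lambda_j)$ and weights $\pi_j>0$ with $\sum_j\pi_j\le1$, define
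\[
\gamma_{ts}=\inf_{j:\,m_j\le t,\,m_j'\le s}\ \frac1{\lambda_j}\Big[\psi_{m_jm_j'}(\lambda_j)+\Big(\frac{m_j}t\vee\frac{m_j'}s\Big)\log\frac{4e}{\pi_j\delta}\Big].
\]
Then $\bbP(\exists t,s\ge1:M_{ts}>\gamma_{ts})\le\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $T$ be the first time at which the integral, evaluated at $u=N_t$, reaches $e/\delta$. Integrating \eqref{eq:eproc} against $\pi$ gives $\bbP(T<\infty)\le\delta$. The integral is nondecreasing in $u$, so $N_t>\gamma_t$ implies $T\le t$. Part (ii) is a union bound over \eqref{eq:line2}.
\end{proof}

No monotonicity or invertibility is required. Taking dyadic anchors $m$, keeping one term per epoch and replacing the ratios $m/t$ by 1 recovers the construction behind \eqref{eq:MR}, up to a factor $e$ or $4$ in $\delta$. Retaining these ratios is what makes the next results sharp.

\subsection{Optimal boundaries for sub-Gaussian functionals}

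Under \eqref{eq:sg}, the natural clock advances with $\log t$ and also with the standardized decrease of the bias. Define
\[
\Delta_t=\log\frac t{t-1}+\frac{\sqrt t\,(\mu_{t-1}-\mu_t)}\sigma\quad(t\ge2),\qquad\Lambda_t=\sum_{u=2}^t\Delta_u.
\]

\begin{theorem}\label{thm:sg}
Let $\phi_t\ge1$ be nondecreasing, let $t_0\ge1$, and set
\[
\calI=e^{-\phi_{t_0}^2/2}+\sum_{t>t_0}\min\{1,\phi_t\Delta_t\}\,e^{-\phi_t^2/2}.
\]
\begin{enumerate}
\item[(i)] Every convex functional satisfying \eqref{eq:sg} obeys
\[\bbP\big(\exists t\ge t_0:N_t\ge\mu_t+\sigma\phi_t/\sqrt t\big)\le e^2\,\calI.\]
\item[(ii)] Suppose that $\mu_t-16\sigma/\sqrt t$ is nonincreasing. Then there are a law $P$ and a bounded convex functional $\Phi\ge0$ with $\Phi(P)=0$, satisfying \eqref{eq:sg}, for which this probability is at least $c\min\{1,\calI\}$.
\end{enumerate}
\end{theorem}

The gain over constant thresholds is easy to locate. Ignore the bias, and consider an epoch $[m,(1+\eta)m]$. A constant threshold loses order $\phi^2\eta$ in the exponent, whereas the line \eqref{eq:line1} loses order $\phi^2\eta^2$. We therefore need order $\phi$ epochs per unit of $\log t$, rather than $\phi^2$.

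\begin{corollary}\label{cor:explicit}
For $\delta\in(0,1)$ and $z\ge0$, let
\[
y(z)=\log\frac{11(e+z)\log^2(e+z)}\delta,\qquad f_\delta(z)=\sqrt{2y(z)+\log(4y(z))}.
\]
Under \eqref{eq:sg}, $\bbP\big(\exists t\ge1:N_t\ge\mu_t+\sigma f_\delta(\Lambda_t)/\sqrt t\big)\le\delta$. If $\mu_t=b\sigma/\sqrt t$, then $\Lambda_t\le(1+0.6b)\log t$.
\end{corollary}

For two samples we assume
\begin{equation}\label{eq:sg2}
\log\bbE e^{\lambda M_{ts}}\le\lambda\mu(n_{ts})+\frac{\lambda^2\sigma^2}{2n_{ts}},\qquad t,s\ge1,\quad\lambda\ge0,
\end{equation}
where $\mu(z)\ge0$ is nonincreasing and $z\mu(z)$ is nondecreasing.

\begin{theorem}\label{thm:sg2}
Assume \eqref{eq:sg2}. Given an integer $k\ge0$ and $\phi\ge1$, put
\[
B_k=\sup_{2^{k-1}\le z\le2^{k+1}}\frac{\sqrt z\,\mu(z)}\sigma,\qquad K=\lceil\phi(\phi+B_k)\rceil,\qquad
\omega=\begin{cases}(1+B_k)\phi,&K\le2^k,\\2^k,&K>2^k.\end{cases}
\]
Then
\[
\bbP\Big(\exists t,s:\ 2^k\le t\wedge s<2^{k+1},\ M_{ts}\ge\mu(n_{ts})+\sigma\phi/\sqrt{n_{ts}}\Big)\le CK\omega e^{-\phi^2/2}.
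\]
\end{theorem}

The larger sample size is unrestricted here. Since $\omega\le K$, a union bound over $k$ shows that, with probability at least $1-\delta$,
\begin{equation}\label{eq:cs2}
M_{ts}\le\mu(n_{ts})+C\sigma\sqrt{\frac{\log\big((k+2)(1+B_k)/\delta\big)}{n_{ts}}}\quad\text{for all }t,s\ge1,\qquad k=\lfloor\log_2(t\wedge s)\rfloor.
\end{equation}

\section{Explicit corollaries}\label{sec:cor}

\subsection{Kolmogorov--Smirnov distance}

Let $F_t$ be the empirical version of a distribution function $F$. The bounded differences and Dvoretzky--Kiefer--Wolfowitz inequalities give \eqref{eq:sg} for $\|F_t-F\|_\infty$, with $\sigma=1/2$ and $\mu_t=\sqrt{\pi/(2t)}$. By Corollary~\ref{cor:explicit}, with probability at least $1-\delta$,
\[
\|F_t-F\|_\infty\le\frac{\sqrt{2\pi}+f_\delta(3\log t)}{2\sqrt t}\qquad\text{for all }t\ge1.
\]
The right side is asymptotic to $\sqrt{\log\log t/(2t)}$, which has the constant of Smirnov's law of the iterated logarithm.

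\subsection{Maximum mean discrepancy and optimal transport costs}

For the maximum mean discrepancy with a kernel bounded by 1, the differences are bounded by $2/t$ and $2/s$. Jensen's inequality in the Hilbert space gives $\bbE M_{ts}\le n_{ts}^{-1/2}$. Hence \eqref{eq:cs2} holds with $\sigma=B_k=1$.

For a lower semicontinuous transport cost with values in $[0,1]$, the differences are bounded by $1/t$ and $1/s$ \citep{MR}, so $\sigma=1/2$. In high dimension, bias bounds take the form $\mu(z)=b\sigma z^{-a}$ with $0<a<1/2$. The boundary \eqref{eq:cs2} is then $(1+o(1))\mu(n_{ts})$ as $t\wedge s\to\infty$, whereas \eqref{eq:MR} is at least $(2^a+o(1))\mu(n_{ts})$.

In this regime the remainder in \eqref{eq:cs2} contains a full logarithm. This is unavoidable under \eqref{eq:sg}, even for one sample. For $\mu_t=b\sigma t^{-a}$, the increment $\Delta_t$ has order $t^{-1/2-a}$. If $\phi_t^2=\kappa\log t+O(1)$, then $\calI<\infty$ exactly when $\kappa>1-2a$, and Theorem~\ref{thm:sg}(ii) applies whenever $ab\ge8$.

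\subsection{Exact integral tests}

\begin{corollary}\label{cor:test}
Let $b\ge0$, and let $\phi_t\ge2$ be nondecreasing.
\begin{enumerate}
\item[(i)] (One-Sample) Assume \eqref{eq:sg} with $\mu_t=b\sigma/\sqrt t$. If $\sum_t\phi_te^{-\phi_t^2/2}/t<\infty$, then almost surely $\sqrt t\,N_t<\sigma(b+\phi_t)$ for all large $t$.
\item[(ii)] (Two-Sample) Assume \eqref{eq:sg2} with $\mu(z)=b\sigma/\sqrt z$. If $\sum_t\phi_t^3e^{-\phi_t^2/2}/t<\infty$, then almost surely $\sqrt{n_{ts}}\,M_{ts}<\sigma(b+\phi_{t\wedge s})$ whenever $t\wedge s$ is large.
\end{enumerate}
In each case, if the series diverges, then the conclusion fails almost surely for some convex functional satisfying the assumption.
\end{corollary}

Taking $\phi_t^2=2\log\log t+\kappa\log\log\log t$ for large $t$ gives the thresholds 3 and 5 stated in the introduction.

\section{Summary}\label{sec:summary}

An exponential moment bound at one sample size controls a convex functional at every later stopping time, at the cost of a factor $e$. For sub-Gaussian functionals, this determines the price of time-uniformity.

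Our lower bounds concern the class described by the moment assumption, and a particular divergence may admit narrower boundaries. We prove no matching lower bound for general $\psi_t$. For two samples, optimality is established only in the asymptotic sense of Corollary~\ref{cor:test}. The best constants in \eqref{eq:line1} and \eqref{eq:line2} remain open.

\appendix

\section{Proofs from Section~\ref{sec:main}}

By scaling, we take $\sigma=1$ throughout the appendices.

\subsection{Proof of Theorem~\ref{thm:finner}(ii)}

Recall that $h$ may be assumed bounded. Fix $n$, and let $A$ be the event that a crossing occurs with $t,s\le n$. We may assume $\bbP(A)>0$. We show $\bbP(A)\le4e^{1-x}$ and then let $n\to\infty$.

\emph{Step 1: symmetric weights.} On $A$, let $(T,S)$ be the lexicographically largest crossing pair; a similar ordering is used by \citet{CS}. Let $\calG_s$ be the $\sigma$-algebra of events invariant under permutations of $Y_1,\dots,Y_s$, and set
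\[
q_{ts}=\bbP(A,\,T=t,\,S=s\mid\calG_s)/\bbP(A).
\]
The event in this formula depends only on statistics $U_{t's'}$ with $t'\ge t$, and conditioning on $\calG_s$ averages over permutations of $Y_1,\dots,Y_s$. Thus $q_{ts}$ is symmetric in $X_1,\dots,X_t$ and in $Y_1,\dots,Y_s$. It vanishes unless $R_{ts}U_{ts}\ge x$.

For $r\ge1$, put $H_r=\sum_{R_{ts}\ge r}q_{ts}$, so that $\bbE H_1=1$. Then
\begin{equation}\label{eq:layer}
x\le\sum_{t,s}R_{ts}\bbE[q_{ts}U_{ts}]=\sum_{t,s}R_{ts}\bbE[q_{ts}h]=\bbE[H_1h]+\int_1^\infty\bbE[H_rh]\,dr.
\end{equation}
Let $\xi_s=\bbP(A,S=s|\calG_s)$. Since $\calG_s$ decreases in $s$, the usual energy estimate gives
\[
\bbE\Big(\sum_s\xi_s\Big)^2\le2\sum_s\bbE\Big[\xi_s\sum_{s'\le s}\xi_{s'}\Big]=2\sum_s\bbE\big[\xi_s\,\bbP(A,S\le s|\calG_s)\big]\le2\bbP(A).
\]
Hence $\bbE H_1^2\le2/\bbP(A)$.

\emph{Step 2: an order for revealing the data.} Let $\calH_0=\sigma(X_1,\dots,X_m,Y_1,\dots,Y_{m'})$. Put $a(r)=\Ent_{X_1}(\bbE[H_r|\calH_0])$ and $a'(r)=\Ent_{Y_1}(\bbE[H_r|\calH_0])$. By (E1), (E2) and symmetry,
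\[\bbE[H_rh]\le ma(r)+m'a'(r).\]
Both functions take finitely many values and vanish for $r>R_{nn}$. For $m<t\le n$, let $r_t$ maximize $a$ on $((t-1)/m,t/m]$. For $m'<s\le n$, let $r_s'$ maximize $a'$ on $((s-1)/m',s/m']$. The integral in \eqref{eq:layer} is at most $\sum_ta(r_t)+\sum_sa'(r_s')$.

Give $X_t$ the label $r_t$ and $Y_s$ the label $r'_s$. List these variables as $Z_1,\dots,Z_J$, with labels $\rho_1\le\dots\le\rho_J$. Set $\rho_0=1$ and
\[\calH_j=\calH_0\vee\sigma(Z_1,\dots,Z_j),\qquad L_j=\bbE[H_{\rho_j}|\calH_j].\]
Since $H_r$ decreases in $r$, this is a supermartingale.

Suppose $Z_j=X_t$. Every term $q_{t's'}$ of $H_{r_t}$ has $t'\ge t$, and $X_1,\dots,X_t$ are all $\calH_j$-measurable. Thus $L_j$ is symmetric in these variables, and (E3) gives $a(r_t)\le\Ent_{X_1}(L_j)=\Ent_{Z_j}(L_j)$. The case $Z_j=Y_s$ is the same. Also, $\bbE[H_1h]\le\Ent(L_0)$ by (E1).

\emph{Step 3: conclusion.} By \eqref{eq:layer}, Lemma~\ref{lem:chain} and Jensen's inequality,
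\[
x\le1+\sum_j\bbE[w_j\log L_j]\le1+\log\sum_j\bbE[w_jL_j].
\]
Here $w_j=\bbE[H_{\rho_j}-H_{\rho_{j+1}}|\calH_j]$, with $H_{\rho_{J+1}}=0$. The Cauchy--Schwarz inequality and Doob's $L^2$ inequality yield
\[
\sum_j\bbE[w_jL_j]\le\bbE\Big[H_1\max_j\bbE[H_1|\calH_j]\Big]\le2\bbE H_1^2\le4/\bbP(A).
\]
The claim follows.\qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

(i) We embed into a U-statistic the geometric martingale which is nearly extremal for Doob's inequality. Fix $q\in(0,1)$, $0<\theta<\log(1/q)$ and $J\ge1$. For $v\in[0,1)^J$, let $K(v)$ be the length of the initial run of coordinates below $q$, and put $H=\theta K$. For uniform $V$, let $H_j(V)=\bbE[H(V)|V_1,\dots,V_j]$. On $\{K=j\}$ we have $H_j=\theta(j+q+\dots+q^{J-j})$. Dominated convergence gives
\[
\frac{\bbE e^{H_{K(V)}(V)}}{\bbE e^{H(V)}}\longrightarrow\exp\frac{\theta q}{1-q}\qquad(J\to\infty).
\]
This limit approaches $e$ as $\theta\uparrow\log(1/q)$ and then $q\uparrow1$. It remains to realize the ratio for fixed $q,\theta,J$.

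For a large integer $L$, put $m=L^{4J+3}$, $d_j=L^{2(J-j)+1}$ for $0\le j\le J$, and $\rho_l=L^{2(l-J)-2}$ for $1\le l\le J$. Let $X_i$ have $J$ independent coordinates, the $l$th being uniform on $[0,1)$ with probability $\rho_l$ and zero otherwise. For $|S|=m$, let $V(S)=\sum_{i\in S}X_i$ modulo 1. Let $U_t$ be the U-statistic with kernel $H(V(S))$.

Draw two independent uniform $m$-subsets $S,S'$ of $[m+d_j]$. As $L\to\infty$, their complements are disjoint with probability tending to one. We have $\rho_ld_j\to0$ for $l\le j$, $\rho_ld_j\to\infty$ for $l>j$, and $m\rho_l\to\infty$. Hence $(V(S),V(S'))$ converges in total variation to a pair of uniform vectors which share their first $j$ coordinates and are otherwise independent. The same holds with $S'=[m]$. Expanding the square now shows that
\[\bbE\big(U_{m+d_j}-H_j(V([m]))\big)^2\to0.\]
The time $T=m+d_{K(V([m]))}$ is $\calD_m$-measurable and at least $m$, so it is a stopping time, and $T/m\to1$. Subtract $\log\bbE e^{H(V([m]))}$ from the kernel. By bounded convergence, the expectation in Theorem~\ref{thm:finner}(i) tends to the desired ratio.

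(ii) Let $P$ be uniform on $[0,1]$, and put $\epsilon=0.7/e$, $B=[0,\frac12]$ and $D=(\frac12,\frac12+\epsilon]$. For $z\in D$, let $f_z$ equal $0$ on $B$, $1$ at $z$, and $-L$ elsewhere. Define $\Phi(\nu)=\sup_{z\in D}\int f_z\,d\nu$.

As $L\to\infty$, $\bbE e^{2\Phi(P_2)}\to\frac14+e\epsilon=0.95$. Fix $L$ for which this expectation is at most 1, and let $\psi_2$ be the exact cumulant generating function of $N_2$. Then $\frac t2(2N_t-\psi_2(2))\ge t\Phi(P_t)$. The right side equals 1 when one observation lies in $D$ and all the others lie in $B$. This happens for some $t\ge2$ with probability $\epsilon+\sum_{t\ge3}2^{1-t}\epsilon=1.05/e>e^{-1}$.\qed

\subsection{Proof of Theorem~\ref{thm:sg}(i) and Corollary~\ref{cor:explicit}}

Let $m_0=t_0$, and let $m_{j+1}$ be the first $t>m_j$ with $\sum_{m_j<u\le t}\phi_u\Delta_u>1$. Write $\varphi_j=\phi_{m_j}$. The sum of $\min\{1,\phi_u\Delta_u\}$ over $m_j<u\le m_{j+1}$ lies in $[1,2]$. Since $\phi$ is nondecreasing,
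\begin{equation}\label{eq:blocks}
\calI/3\le\sum_{j\ge0}e^{-\varphi_j^2/2}\le\calI.
\end{equation}

Fix $j$, and put $m=m_j$, $\varphi=\varphi_j$ and $\lambda=\varphi\sqrt m$. For $m\le t<m_{j+1}$, let $r=t/m$ and $a=\varphi\log r$. By construction, $a\in[0,1]$ and $\lambda(\mu_m-\mu_t)\le1-a$. A crossing at time $t$ therefore implies
\begin{align*}
r\big(\lambda N_t-\lambda\mu_m-\varphi^2/2\big)
&\ge\frac{\varphi^2}2-\frac{\varphi^2}2(\sqrt r-1)^2-r(1-a)\\
&\ge\frac{\varphi^2}2-\Big[\frac12(e^{a/2}-1)^2+(1-a)e^a\Big]\ge\frac{\varphi^2}2-1.
\end{align*}
The second step uses $\varphi\ge1$. The last holds because the bracket equals 1 at $a=0$ and has derivative at most $(a/4-a)e^a\le0$. By \eqref{eq:line1}, the epoch contains a crossing with probability at most $e^2e^{-\varphi_j^2/2}$. Summing and using \eqref{eq:blocks} proves (i).

For the corollary, $\log(4y)\le2y$ gives $f_\delta e^{-f_\delta^2/2}\le e^{-y}$. With $\phi_t=f_\delta(\Lambda_t)$ and $t_0=1$, we obtain
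\[
e^2\calI\le e^2\Big(e^{-y(0)}+\int_0^\infty e^{-y(z)}dz\Big)=\frac{(e+e^2)\delta}{11}\le\delta.
\]
If $\mu_t=b/\sqrt t$, then $\Delta_t=z+b(e^{z/2}-1)\le(1+0.6b)z$, where $z=\log\frac t{t-1}\le\log2$.\qed

\subsection{Proof of Theorem~\ref{thm:sg}(ii)}

We attach to each $m_j$ a crossing event of probability proportional to $e^{-\varphi_j^2/2}$. These events must be nearly disjoint, yet their effects at earlier times must overlap enough to preserve \eqref{eq:sg}. One shared coordinate and one private coordinate per event achieve both.

\emph{Step 1: construction.} The hypothesis gives $\mu_t\ge16/\sqrt t$ and $\sqrt t(\mu_{t-1}-\mu_t)\ge8\log\frac t{t-1}$. Thus $\Delta_t\le2\sqrt t(\mu_{t-1}-\mu_t)$, and the definition of the epochs implies
\begin{equation}\label{eq:sep}
\varphi_j\sqrt{m_j}\,(\mu_{m_{j-n}}-\mu_{m_j})\ge n/2,\qquad0\le n\le j.
\end{equation}
Let $p_j=\epsilon e^{-\varphi_j^2/2}$, where $\epsilon\le1/108$ is a universal constant fixed below. By \eqref{eq:blocks}, we can choose a finite $J$ with
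\[\min\{1/8,\epsilon\calI/4\}\le\sum_{j\le J}p_j\le1/4.\]
From now on $0\le j\le J$. With $\mu_0=\infty$, define
\[
d_j=\sqrt{m_j}\,(\mu_{\lfloor m_j/2\rfloor}-\mu_{m_j}),\qquad
a_j=\frac{(\varphi_j-d_j/2)_+^2}{2m_j},\qquad
c_j=\frac{\log(1/p_j)}{m_j}-a_j\ge0.
\]
Let $X=(E,E^{(0)},\dots,E^{(J)})$ have independent standard exponential coordinates. Put $A_j=\{E\ge a_j,\ E^{(j)}\ge c_j\}$ and $\gamma_j=\mu_{m_j}+\varphi_j/\sqrt{m_j}$. Define
\[
\Phi(\nu)=\max_{j}\ \gamma_j\,I\big(\nu\text{ is carried by at most }m_j\text{ points of }A_j\big).
\]
If a nontrivial mixture has the property inside the indicator, then so do both of its components. Hence each indicator is convex, and so is $\Phi$. Clearly $\Phi(P)=0$.

\emph{Step 2: the crossing probability.} The event $F_j=\{X_1,\dots,X_{m_j}\in A_j\}$ has probability $p_j$ and forces a crossing at time $m_j$. Put $\kappa_j=e^{-m_jc_j}$. Treating $d_j\ge2\varphi_j$ and $d_j<2\varphi_j$ separately gives $\kappa_j\le p_j+\epsilon e^{-\varphi_jd_j/4}$. For $i<j$ and $\theta=m_i/m_j$, independence and the weighted AM--GM inequality give
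\[
\bbP(F_j|F_i)\le\kappa_je^{-(m_j-m_i)a_j}=\kappa_j^\theta p_j^{1-\theta}\le p_j+\theta\epsilon e^{-\varphi_jd_j/4}.
\]
If $m_j$ is the $(n+1)$th epoch start in a dyadic interval $[2^k,2^{k+1})$, then $\varphi_jd_j\ge n/2$ by \eqref{eq:sep}. The sum of $e^{-\varphi_jd_j/4}$ over that interval is therefore at most 9. On the $l$th dyadic interval after the one containing $m_i$, we have $\theta\le\min\{1,2^{1-l}\}$. Hence $\sum_{j>i}\bbP(F_j|F_i)\le1/4+27\epsilon\le1/2$, and
\[
\bbP\Big(\bigcup_jF_j\Big)=\sum_i\bbP\Big(F_i\setminus\bigcup_{j>i}F_j\Big)\ge\frac12\sum_ip_i\ge c\min\{1,\calI\}.
\]

\emph{Step 3: the moment bound.} Fix $t$, and put $Z=\sqrt t(N_t-\mu_t)$ and $y_j=\sqrt t(\gamma_j-\mu_t)$. We must show $\bbE e^{uZ}\le e^{u^2/2}$ for $u\ge0$. Call $j$ \emph{active} if $m_j\ge t$ and $X_1,\dots,X_t\in A_j$. Almost surely, $Z$ is the largest $y_j$ over active $j$, and $Z\le-16$ if no index is active.

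Let $\xi=(2t\min_{i\le t}E_i)^{1/2}$, where $E_i$ is the shared coordinate of $X_i$. If $j$ is active and $m_j\ge2t$, then
\[
\gamma_j\le\sqrt{2a_j}+\tfrac12(\mu_{\lfloor m_j/2\rfloor}+\mu_{m_j})\le\xi/\sqrt t+\tfrac12(\mu_t+\mu_{2t}).
\]
Since $\sqrt t(\mu_t-\mu_{2t})\ge16(1-2^{-1/2})>4.6$, this gives $y_j\le\xi-2.3$. The variable $\xi$ is distributed as the norm of a standard Gaussian vector in $\bbR^2$, and has mean below $1.3$. Gaussian concentration for Lipschitz functions yields $\bbE e^{u(\xi-2.3)}\le e^{u^2/2-u}$. Consequently,
\begin{equation}\label{eq:near}
\bbE e^{uZ}\le e^{u^2/2-u}+\sum_{j:\,t\le m_j<2t}p_j^{t/m_j}\big(e^{uy_j}-e^{-2.3u}\big)_+.
\end{equation}

Let $j$ be the $(n+1)$th index in this sum, and put $z=\varphi_j\sqrt{t/m_j}$. By \eqref{eq:sep}, $y_j\le z-n/(4z)$. For $u\ge1$, it follows that
\[
p_j^{t/m_j}e^{uy_j}\le\sqrt\epsilon\,\exp\Big\{\frac{u^2}2-\frac{(u-z)^2}2-\frac{un}{4z}\Big\}\le\sqrt\epsilon\,e^{u^2/2}e^{-n^{2/3}/8}.
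\]
For the last step with $n\ge1$, use the term $un/(4z)$ if $z\le u(1+n^{1/3})$, and the term $(u-z)^2/2$ otherwise. For $u\le1$, convexity gives $(e^{uy}-e^{-2.3u})_+\le ue^{2.3}e^y$, so we may use the bound at $u=1$.

In all cases, the sum in \eqref{eq:near} is at most $C\sqrt\epsilon\,(u\wedge1)e^{u^2/2}$. For a small enough universal $\epsilon$, this is at most $(1-e^{-u})e^{u^2/2}$, which proves \eqref{eq:sg}.\qed

\subsection{Proof of Theorem~\ref{thm:sg2}}

By symmetry, it suffices to treat $t\le s$. Put $\rho=t/s$, $B=B_k$ and $\eta=1/((1+B)\phi)$. We partition the pairs into cells and give each nonempty cell an anchor $(m,m')$. A cell is specified by a window of values of $t$ with first element $m$, and by a condition $\rho\in((i-1)/K,i/K]$ with $i\in[K]$.

If $K\le2^k$, split the integers of $[2^k,2^{k+1})$ greedily into windows $[m,(1+\eta)m]$. There are at most $2/\eta$ windows. Take $m'=\lfloor mK/i\rfloor\ge m$, so that $i/K\le m/m'\le i/K+1/m\le(i+1)/K$. If $K>2^k$, use singleton windows, and let $m'$ be the smallest $s$ in the cell.

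In both cases there are at most $2K\omega$ cells, and every pair in a cell satisfies
\[
1\le r:=t/m\le1+\eta,\qquad0\le m/m'-\rho\le2/K.
\]
In particular, $s\ge rm'$ and $R_{ts}=r$. Writing $n_0=n_{mm'}$, we have $n_{ts}=r\theta n_0$, where $\theta=(1+m/m')/(1+\rho)\in[1,1+2/K]$. Since $z\mu(z)$ is nondecreasing and $n_0\in[m/2,m]$,
\[
\sqrt{n_0}\,\big(\mu(n_0)-\mu(n_{ts})\big)\le B\big(1-1/(r\theta)\big)\le B(\eta+2/K)\le3/\phi.
\]
Take $\lambda=\phi\sqrt{n_0}$. Using $r\le2$ and $\theta^{-1/2}\ge1-1/K$, a crossing at $(t,s)$ implies
\begin{align*}
r\big(\lambda M_{ts}-\lambda\mu(n_0)-\phi^2/2\big)&\ge\phi^2\big(\sqrt{r/\theta}-r/2\big)-6\\
&\ge\frac{\phi^2}2-\frac{\phi^2\eta^2}8-\frac{\sqrt2\,\phi^2}K-6\ge\frac{\phi^2}2-8.
\end{align*}
Apply \eqref{eq:line2} to each cell and sum.\qed

\section{Proofs from Section~\ref{sec:cor}}

\textbf{Proof of Corollary~\ref{cor:test}.} \emph{Convergent series.} In (i), we have $\Delta_t=O(1/t)$ and $\phi_t\to\infty$, so $\calI\to0$ as $t_0\to\infty$. Theorem~\ref{thm:sg}(i) gives the claim.

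In (ii), apply Theorem~\ref{thm:sg2} with $\phi=\phi_{2^k}$. Up to constants depending on $b$, the bound is $\phi^3e^{-\phi^2/2}$ if $K\le2^k$. Otherwise it is at most $CK^32^{-k}e^{-\phi^2/2}=O(2^{-k})$. Since $x^3e^{-x^2/2}$ decreases on $[2,\infty)$, these bounds are summable, and the Borel--Cantelli lemma applies.

\emph{Divergent series.} Let $P=Q$ be standard Gaussian. Let $\|\nu\|=(\sum_x\nu(\{x\})^2)^{1/2}$, and define the convex functionals
\[
\Phi(\nu)=\int x\,d\nu+b\|\nu\|,\qquad\Psi(\nu,\nu')=\int x\,d(\nu+\nu')+b\sqrt{\|\nu\|^2+\|\nu'\|^2},
\]
with value $\infty$ when a first moment is infinite. Almost surely, $N_t=\bar X_t+b/\sqrt t$ and $M_{ts}=\bar X_t+\bar Y_s+b/\sqrt{n_{ts}}$, where bars denote sample means. The moment assumptions hold with equality.

For (i), the Kolmogorov--Erd\H os--Feller test \citep{Feller} states that $\sqrt t\bar X_t\ge\phi_t$ infinitely often almost surely when the series diverges.

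For (ii), put $Z_{(t,s)}=\sqrt{n_{ts}}(\bar X_t+\bar Y_s)$ and $u_k=\phi_{2^{k+1}}\vee\sqrt{\log k}$. Then $\sum_ku_k^3e^{-u_k^2/2}=\infty$. This is clear if $u_k=\phi_{2^{k+1}}$ eventually; otherwise, by monotonicity, the $k$th partial sum exceeds $\sqrt k$ infinitely often. The series still diverges if we discard the $k$ with $u_k^2>4\log k$, and then keep only large $k$ of one suitable parity.

For each remaining $k$, let $\Gamma_k$ be a square integer grid in $[2^k,2^{k+1})^2$ with mesh $\lceil2^k/u_k^2\rceil$. For $p\in\Gamma_k$, let $F_p=\{Z_p\ge u_k\}$, which implies a crossing at $p$. Since $|\Gamma_k|$ has order $u_k^4$, we have $\sum_p\bbP(F_p)=\infty$.

Let $p\in\Gamma_k$ and $p'\in\Gamma_l$ with $k\le l$, and let $\rho\ge0$ be the correlation of $Z_p$ and $Z_{p'}$. We use two estimates:
\begin{align}
\bbP(F_p\cap F_{p'})&\le\bbP(Z_p+Z_{p'}\ge2u_k)\le\bbP(F_p)e^{-(1-\rho)u_k^2/4},\label{eq:g1}\\
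\bbP(F_p\cap F_{p'})&\le C\,\bbP(F_p)\bbP(F_{p'})\qquad\text{if }\rho u_ku_l\le1.\label{eq:g2}
\end{align}
The first follows from the monotonicity of Mills' ratio. For the second, the joint density at $(x,y)=(u_k+a,u_l+a')$, with $a,a'\ge0$, is at most $2e^{\rho xy}$ times the product density, and $\rho xy\le1+(a+a')/2+aa'/4$. Integrating gives \eqref{eq:g2}.

The covariance of $\bar X_t+\bar Y_s$ and $\bar X_{t'}+\bar Y_{s'}$ is $1/(t\vee t')+1/(s\vee s')$. If $l=k$, this gives $1-\rho\ge c2^{-k}\|p-p'\|_1$. Thus the sum of \eqref{eq:g1} over $p'\in\Gamma_k$ is at most $C\bbP(F_p)$.

If $l\ge k+2$, it gives $\rho\le2^{(k+1-l)/2}\le2^{-1/2}$. Then $\rho u_ku_l>1$ forces $l-k=O(\log\log k)$, which leaves $O(\log^3k)$ points $p'$. By \eqref{eq:g1}, each contributes at most $k^{-c}\bbP(F_p)$. All other pairs satisfy \eqref{eq:g2}.

Let $S_n$ count the events $F_p$ which occur with $k\le n$. We have shown that $\bbE S_n\to\infty$ and $\bbE S_n^2=O\big(\bbE S_n+(\bbE S_n)^2\big)$. By the lemma of \citet{KS}, infinitely many $F_p$ occur with probability at least $\limsup_n(\bbE S_n)^2/\bbE S_n^2>0$. The Hewitt--Savage zero-one law, applied to the pairs $(X_i,Y_i)$, makes this probability one.\qed

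\end{document}
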